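\documentclass[pra,amssymb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Maximal acoustic superradiance from a draining vortex in a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how strongly sound can be amplified by the draining bathtub vortex, the flow used to model an optically induced vortex in a Bose-Einstein condensate. We express the reflection coefficient exactly, at every frequency, through one real number given by a convergent series. We then prove that a wave with azimuthal number $n$ has gain $|R|^2-1$ smaller than $\exp[-\pi(n-\frac{1}{2n})(\sqrt{1+\Omega^2}-\Omega)]$, where $\Omega$ is the angular velocity of the horizon in natural units. The amplification is therefore always below $100\%$. This limit is sharp: the peak gain increases strictly with $\Omega$ and equals $1-\pi(2n^2-1)/(4n\Omega)+O(\Omega^{-2}\ln\Omega)$ for fast rotation. We also prove that the vortex has no growing mode at any rotation rate, and show that the optical source adds a single emission line without changing the gain.
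\end{abstract}

\maketitle

\section{Introduction}

Ultracold gases give laboratory access to effects that were first predicted for systems far out of reach. One of them is the extraction of rotational energy from a black hole \cite{penrose}, whose wave version is superradiance \cite{zeldovich,starobinskii}. In this paper we ask how much energy a sound wave can gain in this way from a vortex in a condensate.

The analogy rests on Unruh's observation that sound in an irrotational flow propagates as a massless scalar field in a curved spacetime \cite{unruh}. The standard rotating example is the draining bathtub \cite{visser}. It amplifies waves of frequency $\omega$ and azimuthal number $n$ when $0<\omega<n\Omega$ \cite{basak,berti}, and amplification by a draining vortex has been observed with water waves \cite{torres}.

In a condensate, a vortex can be produced by superradiant scattering of a Laguerre-Gaussian light beam \cite{tasgin}. Ghazanfari and M\"ustecapl{\i}o\u{g}lu \cite{gm} modelled this vortex as a draining bathtub and derived its wave equation, which contains an optical source. They recovered the condition $\omega<n\Omega$ and gave the reflection coefficient for wavelengths much longer than the horizon radius. They concluded that a large angular momentum makes the acoustic effect more prominent.

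Fast rotation, however, moves most of the superradiant band out of the long-wavelength regime. Outside that regime the radial solutions are known as confluent Heun functions \cite{vieira,oliveira}, but the size of the gain has been obtained numerically \cite{berti} or by WKB methods \cite{torreswkb,patrickw,patrick}. Unlike the spin of a Kerr black hole, $\Omega$ has no upper limit, and it has been unclear whether the gain has one. The review \cite{brito} reports that the numerics indicate logarithmic growth with rotation, and also that gains above $100\%$ are extremely hard to reach. The value $100\%$ is what a parabolic barrier gives at its top, but that estimate has no controlled error for the lowest modes. Stability is in a similar state. It was left unproved in Ref.~\cite{berti}, and the numerical study \cite{cly} supported it and called for an analytical proof.

Here we settle both questions. The gain is always below $100\%$, and it rises strictly with $\Omega$ towards this value. Our explicit bound, Eq.~(\ref{main}), also gives the leading deviation from $100\%$ correctly, Eq.~(\ref{peak}). No mode grows at any $\Omega$. To our knowledge these statements have not been proved before. Three established techniques enter. The first is continuation of the radial equation into the complex plane, as in the monodromy approach to black hole scattering \cite{motl,castro} (see also Ref.~\cite{interior}). The second is comparison with a Bessel equation \cite{olver}. The third is an integral transformation of the kind that Whiting introduced for the Kerr metric \cite{whiting}.

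The paper is organized as follows. Section II recalls the model, and Sec.~III reduces it to a radial equation. In Sec.~IV we obtain the exact reflection coefficient and the effect of the optical source. Section V derives the bound on the gain and shows that it is sharp. Section VI treats stability, and Sec.~VII summarizes the results.

\section{Sound in the light induced vortex state}

We first recall the model of Ref.~\cite{gm}. The condensate consists of atoms of mass $M$ and scattering length $a_s$. It has a uniform density $\rho_0$ and a planar flow ${\bf v}$ with $\nabla\cdot{\bf v}=0$. With quantum pressure neglected, the density and phase fluctuations obey
\be
D_t\rho_1+\frac{\hbar\rho_0}{M}\nabla^2S_1=0,\qquad
D_tS_1=-\frac{4\pi a_s\hbar}{M}\rho_1+J_1,
\ee
where $D_t=\partial_t+{\bf v}\cdot\nabla$ and $J_1$ is the fluctuation of the light-atom coupling. Eliminating $\rho_1$ gives
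\be\label{wave}
-D_t^2S_1+c^2\nabla^2S_1=-D_tJ_1,\qquad c^2=\frac{4\pi a_s\hbar^2\rho_0}{M^2}.
\ee
In the vortex phase one scattered light mode survives. In the model of Ref.~\cite{gm} its fluctuation oscillates freely at a frequency $\omega_l$, which we take to be nonzero. Its beat with the pump gives
\be\label{source}
J_1=j(r)\,e^{i(\theta-\omega_lt)}+{\rm c.c.},
\ee
where $j(r)$ is $r$ times a Gaussian. Equations (\ref{wave}) and (\ref{source}), with the flow specified next, are the only physical assumptions of this paper.

\section{Acoustic black hole: radial equation}

The draining bathtub flow is
\be
{\bf v}=-\frac{ca}{r}\,\hat e_r+\frac{\Omega a^2}{r}\,\hat e_\theta ,
\ee
with horizon radius $a$ and horizon angular velocity $\Omega\ge0$. We set $a=c=1$, so that $\Omega$ and $\omega$ are measured in units of $c/a$. We put $J_1=0$ for now and restore it at the end of Sec.~IV.

Let $S_1=\Psi e^{i(n\theta-\omega t)}$, $z=r^2$ and $w=\omega-n\Omega/z$. Then $D_t=-iw-2\partial_z$, and Eq.~(\ref{wave}) becomes
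\be\label{psi}
4\big[(z-1)\Psi_z\big]_z-4iw\Psi_z-2iw_z\Psi+\Big(w^2-\frac{n^2}{z}\Big)\Psi=0 .
\ee
We define
\be
\kappa=n\Omega-\omega,\qquad \mu=|n|\sqrt{1+\Omega^2},\qquad \xi=\sqrt{r^2-1}.
\ee
At $z=1$ the indicial polynomial of Eq.~(\ref{psi}) is $4s(s+i\kappa)$. The physical solution is the one with $s=0$, which is analytic across the horizon.

The substitution $\Psi=r^{in\Omega}\xi^{-i\kappa}H$ removes the imaginary terms and leaves
\[
4[(z-1)H_z]_z+\Big[\frac{w^2z}{z-1}-\frac{n^2}{z}\Big]H=0 .
\]
After a partial fraction decomposition this reads
\be\label{H}
H_{\xi\xi}+\frac1\xi H_\xi+\Big[\omega^2+\frac{\kappa^2}{\xi^2}-\frac{\mu^2}{1+\xi^2}\Big]H=0 .
\ee
The physical solution is $\xi^{i\kappa}$ times an analytic function of $\xi^2$. For real $\omega>0$ it behaves at infinity as
\be
H\sim\xi^{-1/2}\big(A_{\rm in}e^{-i\omega\xi}+A_{\rm out}e^{i\omega\xi}\big).
\ee
The reflection amplitude is $R=A_{\rm out}/A_{\rm in}$ and the gain is $Z=|R|^2-1$. Negative frequencies follow by complex conjugation, which maps $(\omega,n)$ to $(-\omega,-n)$.

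\section{Superradiance: exact reflection coefficient}

Let $\omega>0$ and $\kappa\ne0$. The singular points of Eq.~(\ref{H}) are $0$, $\pm i$ and $\infty$. There is a unique solution with
\be
H_+\sim\sqrt{\frac{\pi}{2\omega\xi}}\;e^{i\omega\xi+i\pi/4}
\ee
as $|\xi|\to\infty$, uniformly for $0\le\arg\xi\le\pi/2$ (Ref.~\cite{olver}, Chap.~7). It is analytic in the closed first quadrant except at $0$ and $i$. Near the origin,
\be\label{ab}
H_+=\alpha\,\xi^{i\kappa}[1+O(\xi^2)]+\beta\,\xi^{-i\kappa}[1+O(\xi^2)] .
\ee
On the real axis the combination $\bar\alpha H_+-\beta\bar H_+$ has no $\xi^{-i\kappa}$ term. It is therefore the physical solution, and $|R|=|\alpha/\beta|$. We find $|\alpha|$ and $|\beta|$ from two conserved currents, one on each edge of the quadrant.

On the real axis $\im(\xi\bar H_+\partial_\xi H_+)$ is constant. Its values at $0$ and at $\infty$ give
\be\label{flux1}
\kappa\big(|\alpha|^2-|\beta|^2\big)=\frac\pi2 .
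\ee

On the imaginary axis put $\xi=i\sigma$ and $h(\sigma)=H_+(i\sigma)$. Then
\be\label{h}
h_{\sigma\sigma}+\frac1\sigma h_\sigma=\Big[\omega^2-\frac{\kappa^2}{\sigma^2}+\frac{\mu^2}{\sigma^2-1}\Big]h,
\qquad h\sim\sqrt{\frac{\pi}{2\omega\sigma}}\,e^{-\omega\sigma}.
\ee
The equation and the normalization are real, so $h$ is real for $\sigma>1$. The point $\sigma=1$ is the centre of the vortex, $r=0$, and the exponents there are $0$ and $1$. Hence the real number
\be
D=h(1)
\ee
is finite. Near this point
\be
h=h_0(\sigma)+\tfrac12\mu^2D\,h_1(\sigma)\ln(\sigma-1),
\ee
where $h_0$ and $h_1$ are analytic with real Taylor coefficients, $h_0(1)=D$, and $h_1=(\sigma-1)+O((\sigma-1)^2)$.

Passing $\xi=i$ through the first quadrant means passing $\sigma=1$ with $\im\sigma<0$. The logarithm then acquires $-i\pi$, so that $\im h=-\frac\pi2\mu^2Dh_1$ just below $\sigma=1$. The current $\im(\sigma\bar h\,h_\sigma)$ is constant on $0<\sigma<1$, and the limit $\sigma\to1$ shows that it equals $-\frac\pi2\mu^2D^2$. We evaluate the same current as $\sigma\to0$ from Eq.~(\ref{ab}), using $\xi^{\pm i\kappa}=e^{\mp\pi\kappa/2}\sigma^{\pm i\kappa}$. This gives
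\be\label{flux2}
\kappa\big(e^{-\pi\kappa}|\alpha|^2-e^{\pi\kappa}|\beta|^2\big)=-\frac\pi2\mu^2D^2 .
\ee

The solution of Eqs.~(\ref{flux1}) and (\ref{flux2}) is
\be
|\alpha|^2=\frac{\pi(\mu^2D^2+e^{\pi\kappa})}{4\kappa\sinh\pi\kappa},\qquad
|\beta|^2=\frac{\pi(\mu^2D^2+e^{-\pi\kappa})}{4\kappa\sinh\pi\kappa}.
\ee
In particular $\beta\neq0$, so $A_{\rm in}\ne0$, and we arrive at
\be\label{exact}
\boxed{\;|R|^2=\frac{\mu^2D^2+e^{\pi\kappa}}{\mu^2D^2+e^{-\pi\kappa}}\;}
\ee
For $\kappa=0$ the physical solution is real, so $|A_{\rm in}|=|A_{\rm out}|\neq0$ and Eq.~(\ref{exact}) remains true. The formula thus holds for every $\omega>0$, every integer $n$ and every $\Omega$. It shows that $|R|^2>1$ exactly when $\omega<n\Omega$. For $n=0$ it gives $|R|^2=e^{-2\pi\omega}$, in agreement with the Bessel function solution $H=J_{-i\omega}(\omega\xi)$ of that case.

The number $D$ can be written explicitly. With $\nu^2=\mu^2-\kappa^2$, the bracket in Eq.~(\ref{h}) equals $\omega^2+\nu^2/\sigma^2+\mu^2/[\sigma^2(\sigma^2-1)]$. Variation of constants gives
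\be\label{series}
D=\sum_{j\ge0}d_j(1),\qquad d_0(\sigma)=K_\nu(\omega\sigma),\qquad
d_{j+1}(\sigma)=\mu^2\int_\sigma^\infty\frac{{\cal K}(\sigma,\sigma')\,d_j(\sigma')}{\sigma'(\sigma'^2-1)}\,d\sigma',
\ee
where ${\cal K}(\sigma,\sigma')=K_\nu(\omega\sigma)I_\nu(\omega\sigma')-I_\nu(\omega\sigma)K_\nu(\omega\sigma')$. For fixed parameters and $1\le\sigma\le\sigma'$,
\[
|{\cal K}|\le C\min(1,\sigma'-1)\,\frac{e^{\omega(\sigma'-\sigma)}}{\sqrt{\sigma\sigma'}} .
\]
The factor $\sigma'-1$ cancels the pole, and iteration yields $|d_j(1)|\le C_1C_2^j/j!$. The series therefore converges at all frequencies. In the superradiant band $\nu^2=n^2+\omega^2+2\omega\kappa>0$, so all terms are positive and every truncation gives an upper bound on the gain. In particular $D\ge K_\nu(\omega)$, which shows that $Z\to0$ as $\omega\to0$.

We now restore the optical source. By Eq.~(\ref{source}) it acts only in the channel $(\omega,n)=(\omega_l,1)$ and its complex conjugate. There it adds to Eq.~(\ref{psi}) a right-hand side that is analytic at $z=1$ and has Gaussian decay. Since $4s(s+i\kappa)\neq0$ for positive integers $s$, there is a particular solution analytic at the horizon. By variation of constants it has well defined amplitudes $A_{\rm in}$ and $A_{\rm out}$. The physical homogeneous solution has $A_{\rm in}\ne0$, so we can subtract a multiple of it to remove the incoming wave. Calling the remaining outgoing amplitude $A_l$, every solution that is regular at the horizon satisfies
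\be
A_{\rm out}=R\,A_{\rm in}+A_l .
\ee
The light thus adds one emission line, with an amplitude independent of the probe. The response to the probe is given by Eq.~(\ref{exact}) in every channel.

\section{Superradiance: maximal amplification}

In this section $n\ge1$, $\omega>0$ and $\kappa\ge0$, so that $\omega+\kappa=n\Omega$. We write Eq.~(\ref{exact}) as
\be\label{Zb}
Z=\frac{1-e^{-2\pi\kappa}}{b^2+e^{-2\pi\kappa}},\qquad b=\mu De^{-\pi\kappa/2},
\ee
and estimate $b$ from both sides.

Put $\sigma=\cosh\tau$ and $g=e^{-\pi\kappa/2}h/\sqrt{\tanh\tau}$, and let primes denote derivatives in $\tau$. Using $\mu^2=n^2+(\omega+\kappa)^2$, Eq.~(\ref{h}) becomes $g''=Vg$ on $\tau>0$, with
\be\label{V}
V=f^2+n^2+\frac{3}{4\sinh^2\tau}+\frac{1}{4\cosh^2\tau},\qquad f=\omega\cosh\tau+\kappa\sech\tau .
\ee
Let $\zeta=\int_0^\tau f\,d\tau=\omega\sinh\tau+\kappa\arctan(\sinh\tau)$. The behaviour of $g$ at the two ends is
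\be\label{norm}
g\sim\sqrt{\frac{\pi}{2f}}\,e^{-\zeta}\quad(\tau\to\infty),\qquad g\sim N\tau^{-1/2}\quad(\tau\to0),
\ee
and $b=\mu N$.

We compare $g$ with $g_0=\sqrt{\zeta/f}\,K_1(\zeta)$. This function has the same behaviour at infinity, and its constant at the origin is $N_0=1/(n\Omega)$. It solves $g_0''=V_0g_0$ with
\be\label{V0}
V_0=f^2+\frac{3f^2}{4\zeta^2}+\frac{3f'^2}{4f^2}-\frac{f''}{2f}.
\ee
Define $\eta=(\omega\cosh\tau-\kappa\sech\tau)/f$, which lies in $(-1,1]$. Then $f'/f=\eta\tanh\tau$ and $f''/f=1-(1-\eta)\sech^2\tau$. Subtracting Eq.~(\ref{V0}) from Eq.~(\ref{V}), we obtain the identity on which the bound rests,
\be\label{U}
U\equiv V-V_0=(n^2-1)+\frac{1+\eta}{2}\sech^2\tau+\frac34(1-\eta^2)\tanh^2\tau+\frac34\Big(\coth^2\tau-\frac{f^2}{\zeta^2}\Big).
\ee
Since $\int_0^\tau\sech\ge\tau\sech\tau\ge\tanh\tau\sech\tau$, we have $\zeta\ge f\tanh\tau$. All four terms of Eq.~(\ref{U}) are therefore nonnegative.

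We also need an upper bound on $U$. First, $1-\eta^2=4\omega\kappa/f^2\le(4\kappa/\omega)\sech^2\tau$ and $\tanh^2\tau\sech^2\tau\le1/4$, so the third term is at most $3\kappa/4\omega$. Next, $\zeta\le n\Omega\sinh\tau$ and $f=\cosh\tau\,(n\Omega-\kappa\tanh^2\tau)$ give $\coth^2\tau-f^2/\zeta^2\le2\kappa/(n\Omega)\le 2\kappa/\omega$. Thus
\be\label{Ub}
0\le U\le n^2-1+\sech^2\tau+\frac{9\kappa}{4\omega},
\ee
and the upper bound is an equality when $\kappa=0$.

To turn these inequalities into statements about $N$, we consider the potentials $V_\lambda=V_0+\lambda U$ with $0\le\lambda\le1$. For each of them, let $g$ and $N$ be defined by Eq.~(\ref{norm}). The ratio $g/g_0$ tends to $1$ at infinity and satisfies $[g_0^2(g/g_0)']'=\lambda Ug_0g$. Hence $g\ge g_0>0$ and $N>0$. We define
\be
\varphi=g\int_0^\tau g^{-2}d\tau,\qquad G=\varphi g .
\ee
Here $\varphi$ is the solution that vanishes at the origin, normalized by $\varphi'g-\varphi g'=1$, and $G$ is the diagonal Green function. We use two standard properties of $G$, whose short proofs we include.

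The first is that $G$ decreases when the potential increases. For a compactly supported function $\psi=g\chi$ we have $\int(\psi'^2+V_\lambda\psi^2)d\tau=\int g^2\chi'^2d\tau$. Minimizing over $\chi$, and using $\int^\infty g^{-2}d\tau=\infty$, gives
\be\label{var}
\frac{1}{G(\tau_0)}=\inf_{\psi(\tau_0)=1}\int_0^\infty(\psi'^2+V_\lambda\psi^2)\,d\tau ,
\ee
from which the monotonicity follows. For $V_0$ we have $\varphi=\sqrt{\zeta/f}\,I_1(\zeta)$, and so for all $\lambda$
\be\label{Gb}
G\le\frac{P(\zeta)}{2f},\qquad P(x)=2xI_1(x)K_1(x),
\ee
with equality at $\lambda=0$. The function $P$ satisfies
\be\label{P}
0<P<1,\qquad\int_0^\infty[1-P(x)]\,dx=1 .
\ee
The inequality follows from Eq.~(\ref{var}) on comparing the potentials $1+3/(4x^2)$ and $1$, whose Green functions are $P/2$ and $(1-e^{-2x})/2$. For the integral, note that $(x^2+1)I_1K_1-x^2\,\partial_xI_1\,\partial_xK_1$ is an antiderivative of $P$. It equals $1$ at $x=0$ and $x+O(1/x)$ at large $x$.

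The second property gives the variation of $N$. Let a dot denote a derivative with respect to $\omega$, $\kappa$ or $\lambda$. Then
\be\label{dN}
\frac{\dot N}{N}=\int_0^\infty\big(G\dot V_\lambda-\dot f\big)\,d\tau .
\ee
To see this, integrate the identity $(\varphi\dot g'-\varphi'\dot g)'=G\dot V_\lambda$ from $0$ to a large value of $\tau$. At the origin $g=N\tau^{-1/2}[1+O(\tau^2\ln\tau)]$ and $\varphi\sim\tau^{3/2}/2N$, so the bracket tends to $-\dot N/N$.

At large $\tau$ the function $f$ grows exponentially and $V_\lambda-f^2$ is bounded. The Liouville-Green error bounds (Ref.~\cite{olver}, Chap.~6) then give
\be
\ln g=-\zeta+\tfrac12\ln(\pi/2f)+O(1/f),\qquad g'/g=-f+O(1),\qquad 2fG\to1 .
\ee
The first two relations hold uniformly in a small complex neighbourhood of the parameters, so they may be differentiated with respect to them. Writing the bracket as $G\,(g'/g)\dot{\,}-\dot g/g$, we find that it equals
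\[
-\frac{\dot f}{2f}+\dot\zeta+\frac{\dot f}{2f}+o(1)=\int_0^\tau\dot f\,d\tau+o(1).
\]
This proves Eq.~(\ref{dN}).

We now apply Eq.~(\ref{dN}) four times. First we vary $\kappa$ at fixed $n$ and $\Omega$, with $\lambda=1$. Then $\mu$ is fixed, $\dot f=\sech\tau-\cosh\tau$ and $\dot V=2f\dot f$. By Eqs.~(\ref{Gb}) and (\ref{P}),
\be\label{dk}
\frac{\partial\ln b}{\partial\kappa}=\int_0^\infty(\cosh\tau-\sech\tau)(1-2fG)\,d\tau>0 .
\ee
The smallest value of $b$ is therefore taken at the threshold $\kappa=0$.

Second, we estimate this threshold value by varying $\lambda$ at $\kappa=0$. Here $\omega=n\Omega$ and $U=n^2-1+\sech^2\tau\le n^2$, and $V_0$ depends on $\omega$ only through the term $\omega^2\cosh^2\tau$. So $V_\lambda$ is bounded above by $V_0$ with $\omega$ replaced by $k=\sqrt{\omega^2+\lambda n^2}$. By Eq.~(\ref{var}), $G\ge P(k\sinh\tau)/(2k\cosh\tau)$. Using $U\sech\tau\le n^2\cosh\tau$ and Eq.~(\ref{P}), we get
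\begin{align}
\frac{\partial\ln N}{\partial\lambda}
&\ge\frac1{2k}\int_0^\infty U\sech\tau\,d\tau-\frac{n^2}{2k}\int_0^\infty[1-P(k\sinh\tau)]\cosh\tau\,d\tau\nonumber\\
&=\frac{\pi(n^2-\frac12)}{4k}-\frac{n^2}{2k^2}.
\end{align}
As $\lambda$ runs from $0$ to $1$, $k$ runs from $\omega$ to $\mu$. Integrating, with $N_0=1/\omega$, gives
\[
\ln(\omega N)\ge\frac{\pi(n^2-\frac12)}{2(\mu+\omega)}-\ln\frac\mu\omega .
\]
The logarithm cancels in $b=\mu N$. Together with Eq.~(\ref{dk}) this shows that, throughout the band,
\be\label{lower}
\ln b^2\ge\Lambda_n\equiv\pi\Big(n-\frac1{2n}\Big)\Big(\sqrt{1+\Omega^2}-\Omega\Big)>0 .
\ee
Inserting this in Eq.~(\ref{Zb}), we obtain the main result. For every $n\ge1$, every $\Omega>0$ and every $0<\omega<n\Omega$,
\be\label{main}
\boxed{\;0<|R|^2-1\le\frac{1-e^{-2\pi\kappa}}{e^{\Lambda_n}+e^{-2\pi\kappa}}<\min\big\{e^{-\Lambda_n},\,\tanh\pi\kappa\big\}<1\;}
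\ee

Third, we bound $b$ from above by varying $\lambda$ at general $\kappa$. Equations (\ref{Gb}) and (\ref{P}) give $G\le1/(2\omega\cosh\tau)$. With Eq.~(\ref{Ub}) and $\mu N_0=\sqrt{1+\Omega^{-2}}$ we find
\be\label{upper}
\ln b^2\le\ln\Big(1+\frac1{\Omega^2}\Big)+\frac{\pi}{2\omega}\Big(n^2-\frac12+\frac{9\kappa}{4\omega}\Big).
\ee
At fixed $n$ and $\kappa$, Eqs.~(\ref{lower}) and (\ref{upper}) give $b\to1$ as $\Omega\to\infty$. Thus $Z\to\tanh\pi\kappa$, and the bound $\tanh\pi\kappa$ cannot be lowered.

The gain vanishes at both ends of the band, so it attains a maximum $Z_{\max}(n,\Omega)$ inside. For large $\Omega$ we choose $\kappa=\pi^{-1}\ln\Omega$. Then $e^{-2\pi\kappa}=\Omega^{-2}$, and the right side of Eq.~(\ref{upper}) is $\pi(2n^2-1)/(4n\Omega)+O(\Omega^{-2}\ln\Omega)$. This gives a lower bound on $Z_{\max}$. It matches the upper bound $e^{-\Lambda_n}$, because $\Lambda_n=\pi(2n^2-1)/(4n\Omega)+O(\Omega^{-3})$. Therefore, for each fixed $n$,
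\be\label{peak}
\boxed{\;Z_{\max}(n,\Omega)=1-\frac{\pi(2n^2-1)}{4n\Omega}+O\Big(\frac{\ln\Omega}{\Omega^2}\Big),\qquad\Omega\to\infty\;}
\ee

Fourth, we vary $\Omega$ at fixed $n$ and $\kappa$, with $\lambda=1$. Now $\dot f=n\cosh\tau\ge f/\Omega$. Equations (\ref{dN}), (\ref{Gb}) and (\ref{P}) give
\be
\frac{\partial\ln b}{\partial\Omega}=\frac{\Omega}{1+\Omega^2}-\int_0^\infty\dot f\,(1-2fG)\,d\tau
\le\frac{\Omega}{1+\Omega^2}-\frac1\Omega\int_0^\infty[1-P(\zeta)]\,d\zeta=-\frac{1}{\Omega(1+\Omega^2)} .
\ee
So the gain at a fixed distance $\kappa$ below the threshold increases strictly with $\Omega$. The allowed range $0<\kappa<n\Omega$ widens as well. Since $Z_{\max}<\tanh(\pi n\Omega)$, we conclude that $Z_{\max}(n,\Omega)$ increases strictly from $0$ to $1$ as $\Omega$ goes from $0$ to $\infty$.

\section{Stability of the vortex}

A stationary gain is meaningful only if no perturbation grows by itself. Suppose that Eq.~(\ref{psi}) has a solution with $\im\omega>0$ that is bounded on $r>1$, for some integer $n$ and some $\Omega$. Since $\re(i\kappa)=\im\omega>0$, boundedness selects the analytic solution at the horizon. At infinity it selects the solution that decays like $e^{i\omega\xi}$ times a power.

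Put $x=\xi^2$ and $F=\xi^{i\kappa}H$. Then $F$ is $x^{i\kappa}$ times a function analytic at $x=0$, and Eq.~(\ref{H}) becomes
\be
4(xF_x)_x-4i\kappa F_x+\omega^2F=\mu^2Y,\qquad(1+x)Y=F .
\ee
All terms are integrable on $x>0$, and both $F$ and $xF_x$ vanish at $x=0$. The Laplace transforms $\hat F(p)$ and $\hat Y(p)$ are thus analytic and bounded for $\re p>0$, and no boundary terms arise. With $X=p\hat F$ they satisfy
\be
p\frac{dX}{dp}=\Big(\frac{\omega^2}{4p}-i\kappa\Big)X-\frac{\mu^2}{4}\hat Y,\qquad
p\frac{d\hat Y}{dp}=p\hat Y-X .
\ee
We restrict these equations to the ray $p=-\frac i2\omega e^y$ with $y$ real, which lies in $\re p>0$. On this ray we set
\be
u_1=EX,\qquad u_2=\frac\mu2E\hat Y,\qquad E=\exp\Big[\frac i2(\omega\cosh y+\kappa y)\Big].
\ee
The system takes the Dirac form
\be
\frac{du_1}{dy}=\frac{i\delta}{2}u_1-\frac\mu2u_2,\qquad
\frac{du_2}{dy}=-\frac{i\delta}{2}u_2-\frac\mu2u_1,\qquad \delta=\omega(1+\cosh y)-n\Omega .
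\ee
The rotation now enters only through the real constants $\mu$ and $n\Omega$, and it drops out of the balance law
\be\label{balance}
\frac{d}{dy}\big(|u_1|^2-|u_2|^2\big)=-(\im\omega)(1+\cosh y)\big(|u_1|^2+|u_2|^2\big).
\ee
Since $|E|=\exp[-\frac12(\im\omega)(\cosh y-y)]$ and $|X|\le Ce^y$, both $u_1$ and $u_2$ vanish as $y\to\pm\infty$. Integrating Eq.~(\ref{balance}) over the real line forces $u_1\equiv0$. Then $\hat F$ vanishes on a ray, hence everywhere, and $F\equiv0$.

The draining bathtub therefore has no exponentially growing mode, for any $n$ and any $\Omega$. It has no purely outgoing mode of nonzero real frequency either, since Sec.~IV showed that $A_{\rm in}\neq0$.

\section{Summary and Discussion}

We have replaced the long-wavelength reflection coefficient of Ref.~\cite{gm} by the exact expression (\ref{exact}), and used it to find the largest amplification that the vortex can deliver. By Eq.~(\ref{main}) no mode has $|R|^2\ge2$. Different frequencies and azimuthal numbers scatter independently, so any superposition of incident waves also returns less than twice its energy. By Eq.~(\ref{peak}) the factor $2$ is optimal. The optical source adds one line to the emitted sound and leaves the gain unchanged, and no mode of the vortex grows.

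These results confirm the conclusion of Ref.~\cite{gm} that faster rotation gives stronger superradiance, and extend it to all rotation rates. They also show that the growth saturates, so the logarithmic trend seen numerically \cite{brito} cannot continue. The increase of the gain with $n$ reported in Ref.~\cite{gm} does not hold in general, because at fixed $\Omega$ the bound $e^{-\Lambda_n}$ decays exponentially in $n$. For sufficiently fast rotation the best channel is $n=1$. Its peak gain is $1-\pi/(4\Omega)$ to leading order, while all the other channels stay below $e^{-\Lambda_2}\simeq1-7\pi/(8\Omega)$.

The closed bound is sharp for fast rotation but not for slow rotation. At $n=\Omega=1$, for example, $e^{-\Lambda_1}\simeq0.52$, whereas the published numerical peak gain is $0.212$ \cite{berti,brito}. In that range the series (\ref{series}) gives a sequence of upper bounds that converges to the exact gain.

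Our results are exact within the model of Sec.~II. Neglecting quantum pressure requires at least $n\Omega\ll Mca/\hbar$ in the scaled units used here, and beyond this range dispersion narrows the superradiant band \cite{patrick}. A nonuniform density also changes the gain \cite{demirkaya}. The bound is not claimed for those settings, nor for one in which the sound acts back on the light. Our stability result concerns individual modes, and a decay estimate for general initial data remains to be derived.

\end{document}
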